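\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\tvd}{d_{\mathsf{TV}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\title{Adaptive Sampling on Turnstile Streams:\\ A Counterexample and a Short Proof of the Corrected Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
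\maketitle

\begin{abstract}
Adaptive sampling draws $k$ rows of a matrix $\A\in\mathbb{R}^{n\times d}$ in turn, weighting each row by its distance, or squared distance, from the span of the earlier draws.
The main theorem of Mahabadi, Razenshteyn, Woodruff, and Zhou (STOC 2020) states that one pass over a turnstile stream and $\poly(d,k,1/\eps,\log n)$ bits suffice to simulate this process to total variation distance $\eps$.
We set out to simplify its proof, and show instead that the theorem is false as stated: $2^{\Omega(k/\log k)}$ bits are necessary, already for constant $\eps$, $d=k$, and $\log n=O(k^2)$.

We then give a short proof of the theorem with an extra factor $2^{O(k)}$ in the space, and show that this factor cannot be lowered to $2^{o(k)}$.
The polynomial bound does hold if a second pass is allowed, or if distances are measured to the noisy rows that the algorithm returns.
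All three algorithms rest on a simpler proof of the one-round $L_{p,2}$ sampling theorem of the same paper.
\end{abstract}

\section{Introduction}
Many summaries of a matrix $\A\in\mathbb{R}^{n\times d}$ consist of a few of its rows.
Adaptive sampling~\cite{DRVW06,DV06,DV07} is a standard way to choose them.
Fix $p\in\{1,2\}$.
In each of $k$ rounds, a row is drawn with probability proportional to the $p$-th power of its distance from the span of the rows drawn before.

In a turnstile stream, $\A$ is given by additive updates to its entries, and a one-pass algorithm with little memory can recover a sampled row only approximately.
The later rounds then measure distances to the wrong subspace.
The main theorem of Mahabadi, Razenshteyn, Woodruff, and Zhou~\cite[Theorems 1.2, 3.4, and A.7]{MRWZ20} asserts that this effect can be controlled in polynomial space:
\begin{quote}
$(\ast)$ There is a one-pass turnstile algorithm with $\poly(d,k,1/\eps,\log n)$ bits of space whose output set of $k$ indices is within total variation distance $\eps$ of adaptive sampling on the true rows of $\A$.
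\end{quote}

\subsection{Our Contributions}
We do not prove $(\ast)$, because it is false.

\begin{theorem}\label{thm:lower}
Let $p\in\{1,2\}$, and consider one-pass turnstile algorithms whose output set is within total variation distance $\eps$ of $k$ rounds of adaptive sampling.
\begin{enumerate}
\item[(i)] For $\eps=1/4$, every such algorithm needs $2^{\Omega(k/\log k)}$ bits on inputs with $d=k$ and $\log n=O(k^2)$.
\item[(ii)] If such an algorithm uses $f(k)\cdot\poly(d,1/\eps,\log n)$ bits for all parameters, then $f(k)\ge2^{\Omega(k)}$.
\end{enumerate}
(See Section~\ref{sec:lower}.)
\end{theorem}

On the inputs in (i), statement $(\ast)$ would give $\poly(k)$ bits.
These inputs lie in the model of~\cite{MRWZ20}: they have at most $n$ updates, each by a positive integer at most $n$.
We know of no earlier counterexample.

Our main positive result is $(\ast)$ with the extra factor that (ii) forces.
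It recovers the polynomial bound whenever $k=O(\log(d/\eps)+\log\log n)$.

\begin{theorem}\label{thm:main}
For $p\in\{1,2\}$, there is a one-pass turnstile algorithm with $2^{O(k)}\poly(d,1/\eps,\log n)$ bits of space whose output sequence $(s_1,\ldots,s_k)$ is within total variation distance $\eps$ of adaptive sampling.
(See Section~\ref{sec:adaptive}.)
\end{theorem}

\paragraph{Polynomial space.}
The one-round result \cite[Theorem 1.1]{MRWZ20} is correct, and Theorem~\ref{thm:sampler} reproves it in full.
For $k$ rounds, either of two relaxations restores polynomial space.

\begin{theorem}\label{thm:poly}
For $p\in\{1,2\}$, each of the following can be simulated to total variation distance $\eps$ on a turnstile stream with $\poly(d,k,1/\eps,\log n)$ bits.
\begin{enumerate}
\item[(i)] In one pass, an $\eps$-noisy adaptive process, in which each round returns an approximate row and later rounds measure distances to the span of the returned rows.
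\item[(ii)] In two passes, adaptive sampling itself, with the exact rows returned.
\end{enumerate}
(See Definition~\ref{def:noisy} and Sections~\ref{sec:adaptive} and~\ref{sec:two}.)
\end{theorem}

\paragraph{Scope.}
We do not optimize polynomials, and for $p=2$ our one-round sampler is larger than that of \cite[Theorem 2.7]{MRWZ20}.
The results of~\cite{MRWZ20} on subset selection, subspace approximation, and projective clustering are derived there from $(\ast)$.
We neither refute nor reprove them.

\subsection{Techniques}
\paragraph{$L_{p,2}$ sampler.}
As in precision sampling~\cite{AKO11,JST11}, we give the rows heavy-tailed weights.
From~\cite{MRWZ20} we take the ideas of multiplying a linear sketch on the right after the stream, and of bounding the noise in every direction.
The closest earlier simplification is by Munteanu and Omlor~\cite{MO24}, who treat one-round $L_{p,p}$ sampling.
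Like them, we read a threshold off a quantile and compare independent estimates of a row.
The further simplification is to wait for a trial in which one row outweighs all the others together.
Plain signed sums then replace CountSketch, the tail test, and the level sets.
Locating one dominant item by its signs is a known device; see~\cite{BCIW16}.

\paragraph{Adaptive sampler.}
The outer algorithm is that of~\cite{MRWZ20}, with one independent sampler per round.
Its analysis there uses entrywise bounds on a change of basis, an induction, and a hybrid argument.
We instead track one number, the size of the pseudoinverse of the rescaled sampled rows.
By Greville's rank-one update~\cite{Gre60}, its expectation roughly triples per round at worst, in the spirit of the error doubling lemma of~\cite{CETW25}.
One identity for projections then compares the noisy and true residuals, for both values of $p$.

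\paragraph{Two passes.}
We draw a pool of rows from one fixed distribution and run rejection sampling on it.
The distribution is obtained by preconditioning the sampler, as in~\cite{SW11,MO24}.
Related uses of a pool of proposals appear in~\cite{Der19,DP22,ETW24}.

\paragraph{Lower bound.}
When the columns have widely separated scales, adaptive sampling behaves like Gaussian elimination with randomized partial pivoting.
Shah and Urschel~\cite{SU26} showed that this pivoting rule can have nearly exponential growth, and their result prompted our lower bound.
We claim no novelty for the growth phenomenon.
We analyze an explicit matrix directly and use its growth to magnify a single input bit until it decides the last round.

\paragraph{Paper Organization.}
Section~\ref{sec:sampler} builds the sampler, and Section~\ref{sec:adaptive} proves the corrected theorem.
Section~\ref{sec:two} gives the two-pass algorithm.
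Section~\ref{sec:lower}, which can be read independently, proves the lower bound and locates the gap in~\cite{MRWZ20}.

\subsection{Preliminaries}
As in~\cite{MRWZ20}, a stream has $\poly(n)$ integer updates of magnitude $\poly(n)$, and we bound only the space.
``With high probability'' means $1-n^{-c}$ for a constant $c$ of our choice.
We assume that $n$ exceeds a large constant and that $n\ge d/\eta$, where $\eta$ is the accuracy parameter in use.
Appending zero rows achieves this and adds only $O(\log(d/\eta))$ to $\log n$.
When $k$ rounds are performed, we assume $\rank(\A)\ge k$, so that every round is defined.

We write $\X_i$ for the $i$-th row of $\X$, $\X^\dagger$ for its pseudoinverse, $\norm{\X}$ for its operator norm, and $\norm{\X}_{p,2}=(\sum_i\norm{\X_i}_2^p)^{1/p}$.
Note that $\norm{\X\Y}_{p,2}\le\norm{\X}_{p,2}\norm{\Y}$.
For any matrix $\bP$ with $d$ rows and $\A\bP\ne0$, let $\pi(\bP)$ be the distribution on $[n]$ given by
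\[\pi_i(\bP)=\norm{\A_i\bP}_2^p\,/\,\norm{\A\bP}_{p,2}^p.\]
We measure noise in the norm that defines $\ell_p$ leverage scores.
For $v$ in the row span of $\A$, let $\norm{v}_{\A}=\max\{|vu|:\norm{\A u}_p\le1\}$.
For every matrix $\X$ with $d$ rows,
\begin{equation}\label{eq:dual}
\norm{v\X}_2\le\norm{v}_{\A}\norm{\A\X}_{p,2},
\end{equation}
since each unit vector $w$ has $|v\X w|\le\norm{v}_{\A}\norm{\A\X w}_p\le\norm{v}_{\A}\norm{\A\X}_{p,2}$.

\begin{definition}[Noisy and exact adaptive sampling]\label{def:noisy}
An \emph{$\eta$-noisy sample for $\bP$} is a random pair $(s,r)$, with $r$ in the row span of $\A$, such that $s\sim\pi(\bP)$ and always
\[\norm{r-\A_s}_{\A}\le\eta\,\pi_s(\bP)^{1/p}.\]
A sequence $(s_1,r_1),\ldots,(s_k,r_k)$ is an \emph{$\eta$-noisy adaptive process} if, given the past, $(s_t,r_t)$ is an $\eta$-noisy sample for $\bP_{t-1}$.
Here $\bP_t$ is the orthogonal projection onto $\{r_1,\ldots,r_t\}^\perp$, and $\bP_0=\I$.
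\emph{Adaptive sampling} is the case $\eta=0$.
\end{definition}

By \eqref{eq:dual}, a noisy sample has small relative error in its residual:
\begin{equation}\label{eq:residual}
\norm{r\bP-\A_s\bP}_2\le\eta\norm{\A_s\bP}_2.
\end{equation}

We need two elementary facts. The first is
\begin{equation}\label{eq:tv}
\tvd(\pi(\bP),\pi(\Q))\le2\norm{\A\bP-\A\Q}_{p,2}/\norm{\A\Q}_{p,2}.
\end{equation}
To see it, let $x,y$ be the vectors of row norms of $\A\bP,\A\Q$, each scaled to unit $\ell_p$ norm.
The triangle inequality bounds $\norm{x-y}_p$ by the right side.
The left side is $\frac12\sum_i|x_i^p-y_i^p|\le\norm{x-y}_p$, using Cauchy--Schwarz when $p=2$.

The second is that orthogonal projections with $\rank(\bP)\le\rank(\Q)$ satisfy
\begin{equation}\label{eq:angle}
\norm{\bP(\I-\Q)}\le\norm{(\I-\bP)\Q}.
\end{equation}
For equal ranks, both sides are the sine of the largest principal angle between the ranges.
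Otherwise the range of $\Q$ contains a nonzero vector of $\ker\bP$, and the right side is $1$.

\section{$L_{p,2}$ Sampler}\label{sec:sampler}
In this section we sample from $\pi(\bP)$, where $\bP$ is revealed after the stream.

\paragraph{High level idea.}
Suppose that one weighted row outweighs all the others together.
Then every signed sum of the weighted rows is close to that row, up to its sign.
So we store a few such sums and look for an index whose signs make them agree.

\subsection{Signed Sums with Post-Processing}
Let $T=\poly(n)$ be a sufficiently large power of two, and let $H=\lceil1+\ln T\rceil$.
A \emph{weight vector} $z$ has entries $z_j=\lfloor(T/t_j)^{1/p}\rfloor$, where $t_1,\ldots,t_n\in[T]$ are uniform and pairwise independent.
For all $x>0$,
\begin{equation}\label{eq:weights}
\E z_j^p\le H,\qquad (x+1)^{-p}-1/T\le\Pr[z_j\ge x]\le x^{-p},
\end{equation}
because the probability equals $\lfloor T/\lceil x\rceil^p\rfloor/T$.
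A \emph{sign vector} $\sigma\in\{\pm1\}^n$ has uniform, $4$-wise independent entries, as in~\cite{AMS99}.
Both kinds of vector have seeds of $O(\log n)$ bits.
For independent $z$ and $\sigma$, define the \emph{signed sum} $y$ and its noise at index $i$ by
\[y=\sum_j\sigma_jz_j\A_j,\qquad \xi_i=\sigma_iy-z_i\A_i=\sigma_i\sum_{j\ne i}\sigma_jz_j\A_j.\]
The integer vector $y$ can be maintained on the stream in $O(d\log n)$ bits.

\begin{lemma}\label{lem:sums}
For every index $i$, column vector $u$, and matrix $\X$ with $d$ rows:
\begin{enumerate}
\item[(a)] $\E\norm{y}_{\A}\le dH$ and $\E[\norm{\xi_i}_{\A}\mid z_i]\le dH$;
\item[(b)] $\Pr[\xi_iu\ge0\mid z]\ge1/12$;
\item[(c)] $\Pr[\norm{y\X}_2\ge\norm{\A\X}_{p,2}]\ge1/72$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In the unit $\ell_p$ ball of the column span of $\A$, choose a basis $(\A u_a)_a$ of maximum volume (an Auerbach basis).
By Cramer's rule, every vector of that ball has coefficients in $[-1,1]$.
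Hence $\norm{v}_{\A}\le\sum_a|vu_a|$, a sum of at most $d$ terms.
Averaging over $\sigma$ and then over $z$,
\[\E|yu_a|\le\E\Big(\sum_jz_j^2(\A_ju_a)^2\Big)^{1/2}\le\Big(\sum_j\E z_j^p\,|\A_ju_a|^p\Big)^{1/p}\le H.\]
The same calculation applies to $\xi_i$, since conditioning on $z_i$ does not change the law of any other $z_j$.

(b) This is the fourth moment method~\cite{Ber97}.
Given $z$, the variable $Z=\xi_iu$ has mean zero, some variance $\rho^2$, and $\E Z^4\le3\rho^4$.
We may assume $\rho>0$.
H\"older's inequality gives $\E|Z|\ge\rho/\sqrt3$, while $\E|Z|=2\E\max(Z,0)\le2\rho\Pr[Z\ge0]^{1/2}$.

(c) We may assume $\A\X\ne0$.
By \eqref{eq:weights}, the event $z_i\norm{\A_i\X}_2\ge\norm{\A\X}_{p,2}$ has probability between $\pi_i(\X)/4-1/T$ and $\pi_i(\X)$.
These events are pairwise independent, and their probabilities sum to some $\mu\in[1/5,1]$.
So at least one occurs with probability at least $\mu-\mu^2/2\ge1/6$.
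Fix such a $z$ and $i$.
By (b), $\langle\xi_i\X,\A_i\X\rangle\ge0$ with probability at least $1/12$, and then $\norm{y\X}_2\ge z_i\norm{\A_i\X}_2$.
\end{proof}

\subsection{$L_{p,2}$ Sampling Algorithm}
\subsubsection{Algorithm Description}
Let $m=\Theta(\log n)$ with a sufficiently large constant, and put
\[\Lambda=mdH/\eta,\qquad R=m\lceil400dH\Lambda/\eta\rceil^2=O(d^4\eta^{-4}\log^7n).\]
All weight vectors and sign vectors in Algorithm~\ref{alg:sampler} are drawn independently.

\begin{algorithm}[!htb]
\caption{$L_{p,2}$ sampler with accuracy $\eta$}\label{alg:sampler}
\begin{algorithmic}[1]
\Statex \textbf{Streaming stage:}
\State Maintain $100m$ independent signed sums for calibration.
\State For each of $R$ trials, maintain signed sums $y^1,\ldots,y^m$ with one common weight vector $z$ and sign vectors $\sigma^1,\ldots,\sigma^m$.
\Statex \textbf{Extraction stage, given $\bP$:}
\State Let $\widehat F$ be the $m$-th largest $\norm{y\bP}_2$ among the calibration sums, and set $\tau=2\Lambda\widehat F/\eta$.
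\For{each trial in turn, and each $i\in[n]$}
\If{$\norm{y^1\bP}_2\ge\tau$ and $\norm{(\sigma_i^1y^1-\sigma_i^\ell y^\ell)\bP}_2\le\eta\tau$ for all $\ell\in[m]$}
\State \Return $(s,r)=(i,\sigma_i^1y^1/z_i)$.
\EndIf
\EndFor
\State \Return FAIL.
\end{algorithmic}
\end{algorithm}

The sketch occupies $O(d^5\eta^{-4}\log^9n)$ bits.
The tests only compare squared norms.
In all our uses $\bP$ is rational with $\poly(d,\log n)$ bits, and we may take $1/\eta$ to be an integer, so extraction runs in exact arithmetic and polynomial space.

\subsubsection{Analysis}
\begin{theorem}\label{thm:sampler}
Let $p\in\{1,2\}$, $\eta\in(0,1)$, and let $c\ge2$ be a constant.
There is a one-pass turnstile algorithm with $\poly(d,1/\eta,\log n)$ bits of space and the following guarantee.
For any fixed $\bP$ with $\A\bP\ne0$, revealed after the stream, it outputs a pair $(s,r)$ with high probability, and
\[\Pr[s=i]=(1\pm\eta)\pi_i(\bP)\pm n^{-c}\qquad\text{for all }i\in[n].\]
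Moreover, its output is within total variation distance $\eta$ of an $\eta$-noisy sample for $\bP$.
\end{theorem}
\begin{proof}
It suffices to prove this for small $\eta$, with errors $O(\eta)$.
Write $\pi=\pi(\bP)$ and $F=\norm{\A\bP}_{p,2}$.
By Lemma~\ref{lem:sums}(c), a calibration sum has $\norm{y\bP}_2\ge F$ with probability at least $1/72$.
By Lemma~\ref{lem:sums}(a) and \eqref{eq:dual}, it has $\norm{y\bP}_2>200dHF$ with probability at most $1/200$.
A Chernoff bound thus gives $F\le\widehat F\le200dHF$ with high probability.
Fix such an $\widehat F$, and let $\alpha=(F/\tau)^p\ge m/R\ge n^{-5}$.
Consider one trial, and say that $i$ \emph{passes} if it satisfies the test.
Note that $\sigma_i^1y^1-\sigma_i^\ell y^\ell=\xi_i^1-\xi_i^\ell$.

\emph{Light rows do not pass.}
Condition on $z$ and $\sigma^1$, and suppose that $\norm{\xi_i^1\bP}_2>\eta\tau$.
By Lemma~\ref{lem:sums}(b), each $\ell\ge2$ independently has $\langle\xi_i^\ell\bP,\xi_i^1\bP\rangle\le0$ with probability at least $1/12$, and any such $\ell$ violates the test.
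If instead $\norm{\xi_i^1\bP}_2\le\eta\tau$, then passing requires $z_i\norm{\A_i\bP}_2\ge(1-\eta)\tau$.
By \eqref{eq:weights}, index $i$ passes with probability at most $(1-\eta)^{-p}\alpha\pi_i+(11/12)^{m-1}$.

\emph{Heavy rows pass.}
By \eqref{eq:weights} and $\norm{\A_i\bP}_2\le\eta\tau$, the event $z_i\norm{\A_i\bP}_2\ge(1+\eta)\tau$ has probability at least $(1+2\eta)^{-p}\alpha\pi_i-1/T$.
Given this event, Lemma~\ref{lem:sums}(a) and Markov's inequality show that, with probability at least $1-\eta$, we have $\norm{\xi_i^\ell}_{\A}\le\Lambda$ for all $\ell$.
Then $\norm{\xi_i^\ell\bP}_2\le\Lambda F\le\eta\tau/2$, so $i$ passes.
Its row $r$ is also \emph{accurate}, meaning that it meets the bound of Definition~\ref{def:noisy}:
\[\norm{r-\A_i}_{\A}=\norm{\xi_i^1}_{\A}/z_i\le\Lambda\norm{\A_i\bP}_2/\tau\le\eta\pi_i^{1/p}.\]

\emph{Two rows do not pass together.}
If $i$ passes, then for each $\ell$ the vector $\sigma_i^1\sigma_i^\ell y^\ell\bP$ is within $\eta\tau$ of $y^1\bP$.
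Its negative is not, since $\norm{y^1\bP}_2\ge\tau$.
So if $j\ne i$ also passes, then $\sigma_i^1\sigma_i^\ell=\sigma_j^1\sigma_j^\ell$ for all $\ell$.
This has probability $2^{1-m}$ for each pair.

Let $\delta=1/T+n^2(11/12)^{m-1}$, which is at most $n^{-c-7}$ for suitable $T$ and $m$.
We have shown that a trial returns $i$ with probability at most $(1+O(\eta))\alpha\pi_i+\delta$, and returns $i$ with an accurate row with probability at least $(1-O(\eta))\alpha\pi_i-\delta$.
So it returns something with probability $(1\pm O(\eta))\alpha$, and one of the $R\ge m/\alpha$ trials does so with high probability.
The trials are independent and identically distributed, so dividing by this probability gives
\[\Pr[s=i]\le(1+O(\eta))\pi_i+n^{-c},\qquad\Pr[s=i,\ r\text{ accurate}]\ge(1-O(\eta))\pi_i-n^{-c}.\]
For the last claim, keep as much of the accurate outcomes with index $i$ as possible up to mass $\pi_i$, and put any missing mass on $(i,\A_i)$.
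This produces an $\eta$-noisy sample and moves mass at most $O(\eta)+n^{1-c}=O(\eta)$.
\end{proof}

\section{Noisy Adaptive Sampling}\label{sec:adaptive}
Algorithm~\ref{alg:adaptive} follows~\cite{MRWZ20} and spends one sampler on each round.

\begin{algorithm}[!htb]
\caption{Adaptive sampler with accuracy $\eta$}\label{alg:adaptive}
\begin{algorithmic}[1]
\State Run $k$ independent samplers from Theorem~\ref{thm:sampler} on the stream.
\For{$t=1$ to $k$}
\State Let $\bP_{t-1}$ be the orthogonal projection onto $\{r_1,\ldots,r_{t-1}\}^\perp$.
\State Query sampler $t$ with $\bP_{t-1}$ to obtain $(s_t,r_t)$, and abort if it fails.
\EndFor
\State \Return $(s_1,r_1),\ldots,(s_k,r_k)$.
\end{algorithmic}
\end{algorithm}

Sampler $t$ is independent of $\bP_{t-1}$.
Hence the output is within total variation distance $k\eta$ of an $\eta$-noisy adaptive process.
Taking $\eta=\eps/k$ proves Theorem~\ref{thm:poly}(i).

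It remains to compare such a process with adaptive sampling.
Fix an $\eta$-noisy adaptive process with $\eta\le1/3$, and rescale its rows:
\[b_t=\frac{r_t}{\pi_{s_t}(\bP_{t-1})^{1/p}}=\frac{\A_{s_t}}{\pi_{s_t}(\bP_{t-1})^{1/p}}+v_t,\qquad\text{where }\norm{v_t}_{\A}\le\eta.\]
Let $\B_t$ have rows $b_1,\ldots,b_t$, so that $\I-\bP_t=\B_t^\dagger\B_t$.
Put
\[F_t=\norm{\A\bP_t}_{p,2},\qquad K_t=\max\big\{\norm{\A\B_t^\dagger}_{p,2},\ F_t\norm{\B_t^\dagger}\big\},\qquad K_0=0.\]
The first lemma bounds $K_t$, and the second shows that $K_t$ controls how much the noise is magnified.

\begin{lemma}\label{lem:growth}
$\E K_t\le3^t-1$ for all $t\le k$.
\end{lemma}
\begin{proof}
By \eqref{eq:residual}, $\norm{b_t\bP_{t-1}}_2\ge\frac23F_{t-1}>0$.
In particular, the rows of $\B_t$ are linearly independent.
Let $w=(b_t\bP_{t-1})^\top/\norm{b_t\bP_{t-1}}_2^2$ and $a=b_t\B_{t-1}^\dagger$.
Then
\[\B_t^\dagger=\big[\,\B_{t-1}^\dagger,\ 0\,\big]+w\,\big[-a,\ 1\,\big].\]
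Indeed, $\B_{t-1}w=0$ and $b_tw=1$ show that the right side is a right inverse of $\B_t$, and its columns lie in the row span of $\B_t$.
Since $w=\bP_{t-1}w$ and $F_t\le F_{t-1}$, both $\norm{\A w}_p$ and $F_t\norm{w}_2$ are at most $F_{t-1}\norm{w}_2\le\frac32$.
Therefore
\[K_t\le K_{t-1}+\tfrac32(\norm{a}_2+1).\]
Given the past, $s_t$ has law $\pi=\pi(\bP_{t-1})$.
By Jensen's inequality and \eqref{eq:dual},
\[\E[\norm{a}_2\mid\text{past}]\le\Big(\sum_{i:\pi_i>0}\pi_i\frac{\norm{\A_i\B_{t-1}^\dagger}_2^p}{\pi_i}\Big)^{1/p}+\eta\norm{\A\B_{t-1}^\dagger}_{p,2}\le\tfrac43K_{t-1}.\]
Thus $\E K_t\le3\,\E K_{t-1}+\frac32$, and the lemma follows by induction.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $\Q_t$ be the orthogonal projection onto $\{\A_{s_1},\ldots,\A_{s_t}\}^\perp$. Then
\[\norm{\A\Q_t-\A\bP_t}_{p,2}\le2\sqrt t\,\eta K_t\norm{\A\Q_t}_{p,2}.\]
\end{lemma}
\begin{proof}
We drop the subscript $t$.
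Since $\Q$ annihilates the true rows, row $j$ of $\B\Q$ is $v_j\Q$.
So \eqref{eq:dual} gives $\norm{\B\Q}\le\sqrt t\,\eta\norm{\A\Q}_{p,2}$.
Next,
\[\A\Q-\A\bP=(\A\B^\dagger)(\B\Q)-(\A\bP)\,\bP(\I-\Q).\]
As $\rank(\bP)=d-t\le\rank(\Q)$, inequality \eqref{eq:angle} gives $\norm{\bP(\I-\Q)}\le\norm{\B^\dagger\B\Q}\le\norm{\B^\dagger}\norm{\B\Q}$.
Hence each of the two terms has $L_{p,2}$ norm at most $K\norm{\B\Q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the noisy process and adaptive sampling side by side.
If their first $t$ indices agree, their next indices have laws $\pi(\bP_t)$ and $\pi(\Q_t)$, and we couple these optimally.
By \eqref{eq:tv} and the two lemmas, the processes ever disagree with probability at most
\[\sum_{t=0}^{k-1}\E\,\tvd(\pi(\bP_t),\pi(\Q_t))\le\sum_{t=0}^{k-1}4\sqrt k\,\eta\,3^t\le2\sqrt k\,3^k\eta.\]
Algorithm~\ref{alg:adaptive} adds error at most $k\eta$, so $\eta=\eps/(k3^{k+1})$ suffices.
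The space is $k\cdot\poly(d,1/\eta,\log n)=2^{O(k)}\poly(d,1/\eps,\log n)$ bits.
\end{proof}

\section{Application: Adaptive Sampling in Two Passes}\label{sec:two}
A second pass can read exactly any rows whose indices are known after the first.
So it is enough to find one distribution that dominates every $\pi(\Q)$ up to a polynomial factor.

\begin{proof}[Proof of Theorem~\ref{thm:poly}(ii)]
In the first pass, maintain a matrix $\Y$ whose rows are $m'=\Theta(d\log n)$ independent signed sums, and let $\Gamma=m'dH/\eps$.
We claim that with probability $1-O(\eps)$, for all $\X$ and $u$,
\begin{equation}\label{eq:embed}
\norm{\Y\X}_F\le\Gamma\norm{\A\X}_{p,2}\qquad\text{and}\qquad\norm{\Y u}_2\ge\tfrac12\norm{\A u}_p.
\end{equation}
By Lemma~\ref{lem:sums}(a), $\sum_j\norm{\Y_j}_{\A}\le\Gamma$ with probability at least $1-\eps$.
The first bound then follows from \eqref{eq:dual}.
For the second, take a $1/(2\Gamma)$-net of the unit $\ell_p$ sphere of the column span of $\A$, of size at most $(1+4\Gamma)^d\le n^{3d}$.
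By Lemma~\ref{lem:sums}(c), a net point $\A u$ has $\norm{\Y u}_2<1$ with probability at most $(71/72)^{m'}$.
A union bound handles the net, and the first bound extends the estimate to the sphere with a loss of $1/2$.

Assume \eqref{eq:embed}.
Then $\ker\Y=\ker\A$, so $\A=\A\Y^\dagger\Y$.
Every column of $\A\Y^\dagger$ has $\ell_p$ norm at most $2\norm{\Y\Y^\dagger}=2$, so $\norm{\A\Y^\dagger}_{p,2}\le2m'$.
Given any $\Q$ with $\A\Q\ne0$, draw a candidate $i\sim\pi(\Y^\dagger)$ and keep it with probability
\[\kappa_i=\left(\frac{\norm{\A_i\Q}_2}{\norm{\A_i\Y^\dagger}_2\norm{\Y\Q}_F}\right)^p\le1.\]
Then $\pi_i(\Y^\dagger)\kappa_i=\gamma\,\pi_i(\Q)$, where
\[\gamma=\left(\frac{\norm{\A\Q}_{p,2}}{\norm{\A\Y^\dagger}_{p,2}\norm{\Y\Q}_F}\right)^p\ge(2m'\Gamma)^{-2}.\]
So among $J=\lceil(2m'\Gamma)^2\ln(k/\eps)\rceil$ independent candidates, one is kept with probability at least $1-\eps/k$, and the first one kept has law $\pi(\Q)$.

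The algorithm therefore also runs $kJ$ independent samplers with accuracy $\eps/(kJ)$ in the first pass, and queries each with $\Y^\dagger$.
The second pass reads the candidate rows exactly.
Each round of adaptive sampling is then carried out on $J$ fresh candidates, with the $\kappa_i$ computed to within $\eps/(kJ)$.
The total error is $O(\eps)$ and the space is $\poly(d,k,1/\eps,\log n)$.
Rescaling $\eps$ completes the proof.
\end{proof}

\section{Adaptive Sampling Lower Bounds}\label{sec:lower}
\subsection{Turnstile Streams}
In the \textsc{Index} problem, Alice holds $x\in\{0,1\}^N$ and sends one message to Bob, who holds $i\in[N]$ and must output $x_i$.

\begin{theorem}[\cite{KNR99}]\label{thm:index}
Every protocol for \textsc{Index} that is correct with probability at least $2/3$ on each input sends $\Omega(N)$ bits, even with shared randomness.
\end{theorem}

Let $L\ge1$ be an integer such that $\ell=\lfloor(k-1)/L\rfloor\ge7$, and set
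\[W=2^\ell,\qquad N=\lfloor W/100\rfloor,\qquad D=100k^2W,\qquad n=D^k,\qquad d=k.\]
Thus $\log n=O(k^2)$.
Define weights $w_t=\min(2^{\lceil t/L\rceil},W)$ for $0\le t<k$.
They start at $w_0=1$ and double every $L$ steps until they reach $W$.

Alice writes $x$ into the first $N$ entries of column $k$.
Bob fills in the first $k-1$ entries of row $i$, so that this row becomes
\[g_0=(D^{k-1},D^{k-2},\ldots,D,\ x_i).\]
For $1\le t<k$, he sets row $N+t$ to
\[g_t=w_tD^{k-t}e_t,\]
where $e_t$ is the $t$-th unit vector.
He also sets row $N+k$ to $e_k$, which ensures that $\rank(\A)=k$.
All other entries are zero.
This takes at most $n$ updates, each by a positive integer at most $n$.
Let $G=\{i,N+1,\ldots,N+k-1\}$ be the set of indices of $g_0,\ldots,g_{k-1}$.

\begin{lemma}\label{lem:gap}
Let $q_G$ be the probability that $k$ rounds of adaptive sampling select the set $G$, and let $\beta=(1-(16/17)^L)^\ell$.
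If $x_i=0$, then $q_G=0$.
If $x_i=1$, then $q_G\ge0.96\beta$.
\end{lemma}
\begin{proof}
If $x_i=0$, then $g_0,\ldots,g_{k-1}$ all vanish in coordinate $k$.
They are linearly dependent, and adaptive sampling only selects independent rows.

Now let $x_i=1$.
Say that the process is \emph{on track} at the start of round $t\le k$ if it has selected all of $g_0,\ldots,g_{t-1}$ except one row $g_h$, the \emph{leftover}.
This holds for $t=1$, with $h=0$.
We will show that the process tends to stay on track while the weight of the leftover climbs to $W$.

\emph{The leftover is far from the span.}
Suppose that the process is on track, and let $V$ be the span of the selected rows.
Let $\nu=e_t$ if $h=0$, and $\nu=e_t-D^{h-t}e_h$ otherwise.
Coordinate $j$ of $g_0$ is $D^{k-j}$ for every $j\in[k]$.
So in both cases $\nu\perp V$, $\norm{\nu}_2\le2$, and $|\langle g_h,\nu\rangle|=w_hD^{k-t}$.
Hence
\begin{equation}\label{eq:leftover}
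\dist(g_h,V)\ge\tfrac12w_hD^{k-t}.
\end{equation}

\emph{The process stays on track.}
In a round $t<k$, it stays on track by selecting either $g_t$ or $g_h$.
In the latter case $g_t$ becomes the leftover.
The other unselected nonzero rows are $g_{t+1},\ldots,g_{k-1}$ and at most $N$ copies of $e_k$.
Their norms sum to at most $kWD^{k-t-1}$.
By \eqref{eq:leftover}, one of them is selected with probability at most $(2kW/D)^p\le1/(50k)$.
Define the \emph{restricted process} by conditioning each round $t<k$, as it is played, on selecting $g_t$ or $g_h$.
The true probability of any of its trajectories is at least $(1-1/(50k))^{k-1}\ge0.98$ times the restricted probability.

\emph{The weight of the leftover doubles.}
For $b\in[\ell]$, block $b$ consists of the $L$ rounds with $(b-1)L<t\le bL$, in which $w_t=2^b$.
Suppose that the restricted process enters this block with $w_h=2^{b-1}$.
As long as $g_h$ is the leftover, \eqref{eq:leftover} gives
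\[\dist(g_t,V)\le\norm{g_t}_2=2w_hD^{k-t}\le4\dist(g_h,V).\]
So each round selects $g_h$ with probability at least $1/(1+4^p)\ge1/17$.
Once this happens, the leftover has weight $2^b$ for the rest of the block.
The weight of the leftover never decreases.
Multiplying over the $\ell$ blocks, the restricted process reaches round $k$ with a leftover of weight $W$ with probability at least $\beta$.

\emph{The last round.}
In that state, \eqref{eq:leftover} gives $\dist(g_h,V)\ge W/2$.
The only competitors are at most $N$ copies of $e_k$, each at distance at most $1$.
So $g_h$ is selected with probability at least $1-2N/W\ge0.98$, which completes the set $G$.
Altogether, $q_G\ge0.98^2\beta\ge0.96\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k$ be large.
Alice runs the algorithm on her updates and sends its memory to Bob.
He appends his updates and checks whether the output set is $G$.
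By Lemma~\ref{lem:gap}, this happens with probability at most $\eps$ if $x_i=0$, and at least $0.96\beta-\eps$ if $x_i=1$.

(i) Take $L=\lceil17\ln(50k)\rceil$, so that $(16/17)^L\le1/(50k)$ and $\beta\ge0.98$.
For $\eps=1/4$, the first probability is below $1/3$ and the second is above $2/3$.
By Theorem~\ref{thm:index}, the memory has $\Omega(N)=2^{\Omega(k/\log k)}$ bits.

(ii) Suppose that the space is $O(f(k)(d\eps^{-1}\log n)^c)$ for a constant $c$, and take $\eps=\beta/4$.
The two probabilities are at most $0.25\beta$ and at least $0.71\beta$.
By a Chernoff bound, $O(1/\beta)$ independent copies of the algorithm solve \textsc{Index}.
Hence $f(k)\ge\beta^{c+1}2^\ell/\poly(k)$.
Choose a constant $L$ with $(1-(16/17)^L)^{c+1}\ge2^{-1/2}$.
Then $f(k)\ge2^{\ell/2}/\poly(k)=2^{\Omega(k)}$.
\end{proof}

\subsection{The Gap in the Earlier Proof}
The inductive step of \cite[Lemma 3.2]{MRWZ20}, which is reused in Lemma A.6 there, compares the span of true rows $a_1,\ldots,a_t$ with the span of $r_1,a_2,\ldots,a_t$.
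It applies bounds that were derived for the Gram--Schmidt process on $r_1,u_2,\ldots,u_t$, where $u_1,\ldots,u_t$ is the orthonormalization of the true rows.
But $r_1,u_2,\ldots,u_t$ and $r_1,a_2,\ldots,a_t$ need not span nearby subspaces.
For example, take $a_1=e_1$, $a_2=e_1+\delta e_2$, and $r_1=e_1+\delta e_3$.
The span of $r_1,u_2$ is within angle $\delta$ of the true span, whereas the span of $r_1,a_2$ contains $e_2-e_3$.
Later rounds can thus magnify the noise of an earlier one.
Lemmas~\ref{lem:growth} and~\ref{lem:stable} bound this magnification, and Theorem~\ref{thm:lower} shows that no one-pass algorithm avoids paying for it.

\begin{thebibliography}{MRWZ20}
\small
\bibitem[AKO11]{AKO11} A. Andoni, R. Krauthgamer, and K. Onak. Streaming algorithms via precision sampling. In \emph{FOCS}, 2011.
\bibitem[AMS99]{AMS99} N. Alon, Y. Matias, and M. Szegedy. The space complexity of approximating the frequency moments. \emph{J. Comput. Syst. Sci.}, 58(1), 1999.
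\bibitem[BCIW16]{BCIW16} V. Braverman, S. R. Chestnut, N. Ivkin, and D. P. Woodruff. Beating CountSketch for heavy hitters in insertion streams. In \emph{STOC}, 2016.
\bibitem[Ber97]{Ber97} B. Berger. The fourth moment method. \emph{SIAM J. Comput.}, 26(4), 1997.
\bibitem[CETW25]{CETW25} Y. Chen, E. N. Epperly, J. A. Tropp, and R. J. Webber. Randomly pivoted Cholesky: Practical approximation of a kernel matrix with few entry evaluations. \emph{Comm. Pure Appl. Math.}, 2025. arXiv:2207.06503.
\bibitem[Der19]{Der19} M. Derezi\'nski. Fast determinantal point processes via distortion-free intermediate sampling. In \emph{COLT}, 2019.
\bibitem[DP22]{DP22} A. Deshpande and R. Pratap. One-pass additive-error subset selection for $\ell_p$ subspace approximation. In \emph{ICALP}, 2022. arXiv:2204.12073.
\bibitem[DRVW06]{DRVW06} A. Deshpande, L. Rademacher, S. Vempala, and G. Wang. Matrix approximation and projective clustering via volume sampling. \emph{Theory of Computing}, 2, 2006.
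\bibitem[DV06]{DV06} A. Deshpande and S. Vempala. Adaptive sampling and fast low-rank matrix approximation. In \emph{APPROX-RANDOM}, 2006.
\bibitem[DV07]{DV07} A. Deshpande and K. Varadarajan. Sampling-based dimension reduction for subspace approximation. In \emph{STOC}, 2007.
\bibitem[ETW24]{ETW24} E. N. Epperly, J. A. Tropp, and R. J. Webber. Embrace rejection: Kernel matrix approximation by accelerated randomly pivoted Cholesky. arXiv:2410.03969, 2024.
\bibitem[Gre60]{Gre60} T. N. E. Greville. Some applications of the pseudoinverse of a matrix. \emph{SIAM Review}, 2(1), 1960.
\bibitem[JST11]{JST11} H. Jowhari, M. Sa\u{g}lam, and G. Tardos. Tight bounds for $L_p$ samplers, finding duplicates in streams, and related problems. In \emph{PODS}, 2011.
\bibitem[KNR99]{KNR99} I. Kremer, N. Nisan, and D. Ron. On randomized one-round communication complexity. \emph{Computational Complexity}, 8(1), 1999.
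\bibitem[MO24]{MO24} A. Munteanu and S. Omlor. Turnstile $\ell_p$ leverage score sampling with applications. arXiv:2406.00339, 2024.
\bibitem[MRWZ20]{MRWZ20} S. Mahabadi, I. Razenshteyn, D. P. Woodruff, and S. Zhou. Non-adaptive adaptive sampling on turnstile streams. In \emph{STOC}, 2020. Statement numbers refer to arXiv:2004.10969.
\bibitem[SU26]{SU26} R. Shah and J. Urschel. Entry growth in Gaussian elimination. arXiv:2608.19189, 2026.
\bibitem[SW11]{SW11} C. Sohler and D. P. Woodruff. Subspace embeddings for the $L_1$-norm with applications. In \emph{STOC}, 2011.
\end{thebibliography}

\end{document}
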